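\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\alt}{\mathrm{Alt}}
\newcommand{\sym}{\mathrm{Sym}}
\newcommand{\Sw}{\operatorname{Swan}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ree}{\mathrm{P\Gamma L}_2(8)}

\begin{document}
\title[Rigid local systems with alternating monodromy]{The rigid local systems on the affine line with alternating monodromy group}
\author{Claude}
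\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

For $q$ a power of an odd prime, Guralnick, Katz and Tiep \cite{GKT} proved that the sums $\sum_x\psi(x^{2q-1}+tx)\chi_2(x)$ come from a rigid local system on $\A^1$ with geometric monodromy group $\alt(2q)$. Katz and Tiep later obtained alternating groups from the hypergeometric sheaves on $\G_m$ which Sawin had related to the maps $x^a(1-x)^b$, see \cite[\S9]{KT1}. They also treated the sums $\sum_x\psi(x^a+tx)\chi(x)$ in general \cite[Chapter 10]{KT2}. These results start from sheaves of a prescribed shape. Here we assume nothing about the shape or the rank: for every prime $p$ and every $n\ge5$, we find \emph{all} rigid local systems on $\A^1/\overline\F_p$ with group $\alt(n)$. See Theorem \ref{main}. The examples of \cite{GKT} turn out to belong to a family indexed by pairs of additive polynomials. This family also yields $\alt(p^a)$ for every $a\ge2$, and for $n\ge 6$ there is nothing else. [Without rigidity, every $\alt(n)$ with $n\ge\max(p,5)$ occurs, by \cite{Ray}.]

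Most of the work goes into showing that the list is complete. The deleted permutation sheaf of a cover is rigid exactly when the curve of ordered pairs in its fibres is irreducible of genus zero. We reduce the study of this genus to one local field. There we combine a conductor estimate, obtained by Fourier transform, with a descent argument on polynomials which are almost invariant under inertia. The outcome (Theorem \ref{cover}) applies to any doubly transitive group. Other representations of $\alt(n)$ are then excluded by means of small constituents of their tensor squares. The covers $t=x+g(x)^p$ and their curves of pairs go back to Abhyankar \cite{Ab}, and comparing the genera of curves of tuples is an idea of Guralnick and Shareshian \cite{GS} in characteristic zero. The classification of finite simple groups is used only in Theorem \ref{group}.

\section{Rigidity and permutation sheaves in general}

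We fix primes $p\neq\ell$ and put $k=\overline\F_p$ and $K=k((1/t))$. Let $I$ be the absolute Galois group of $K$, with wild inertia group $P$ and upper numbering filtration $I^u$. We write $N_p$ for the $p$-part of an integer $N$. For a $\Ql$-representation $W$ of $I$, put
$$\eps(W):=\Sw(W)-\dim W-\dim W^I .$$
If $W$ is a local system on $\A^1/k$ with finite monodromy group $G=G_{geom}$, the Euler--Poincar\'e formula reads
\begin{equation}\label{EP}
\eps(W)=h^1(W)-2\dim W^G,\qquad h^1(W):=\dim H^1(\PP^1,\jmath_*W),
\end{equation}
with $\jmath:\A^1\subset\PP^1$. We call $W$ \emph{rigid} if it is irreducible and $h^1(\End W)=0$. It is then determined by its restriction to $I$, see \cite[5.0.2]{Ka-RLS}.

For $L/K$ finite separable, let $I_L\le I$ be the corresponding subgroup and $U_L$ the permutation representation on $I/I_L$. The Artin conductor of $U_L$ is the different exponent $\mathfrak d(L/K)$, so $\eps(U_L)=\ord_L(dt)$. Since $dt$ is exact,
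\begin{equation}\label{exact}
p\nmid\ord_L(dt)+1 .
\end{equation}
If $L\otimes_KL'$ is the product of the fields $F$, then
\begin{equation}\label{tensor}
\eps(U_L\otimes U_{L'})=\sum_F\ord_F(dt)=[L':K]\ord_L(dt)+\sum_F\mathfrak d(F/L).
\end{equation}
The last sum is the Artin conductor of $U_{L'}|I_L$.

Let $f:X\to\PP^1$ be a connected cover of degree $n\ge3$, \'etale over $\A^1$. On $\A^1$, write $U=f_*\Ql=\Ql\oplus V_f$. Let $X_i$ be the smooth projective curve of ordered $i$-tuples of distinct points in a fibre, and $g_i$ its genus when it is connected. We have $H^1(\PP^1,\jmath_*(U\otimes U))=H^1(X_1)\oplus H^1(X_2)$, and $V_f$ is a summand of $V_f\otimes V_f$. Hence
\begin{equation}\label{crit}
V_f\text{ is rigid}\iff G\text{ is doubly transitive and }g_2=0 .
\end{equation}

\section{The candidate local systems for $\alt(n)$}

For an additive polynomial $A=\sum a_ix^{p^i}$, put $A^*(s):=\sum(a_is)^{1/p^i}$. Thus $sA(x)$ is Artin--Schreier equivalent to $A^*(s)x$. We call $f\in k[x]$ \emph{admissible} if $p$ is odd and
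$$f(x)=A(x^2)+B(x)+c,$$
where $A\ne0$ and $B$ are additive, $A'=0$, $B'\ne0$, and $0$ is the only common zero of $A^*$ and $B^*$. Then $f'$ is a nonzero constant, so $f$ is \'etale over $\A^1$. Its degree is $2p^a$ with $a\ge1$, or $p^a$ with $a\ge2$. We call an admissible $f$ \emph{exceptional} if $p=3$ and
$$f=\alpha x^9+\beta x^6+\beta_1x^3+\gamma x+c,\qquad \alpha^5\gamma^3=\beta^8 .$$

\begin{thm}\label{main}
Let $p$ be any prime.
\begin{itemize}
\item[(1)] For $n\ge6$, the rigid local systems on $\A^1/k$ with $G_{geom}\cong\alt(n)$ are exactly the $V_f$ with $f$ admissible of degree $n$ and not exceptional.
\item[(2)] A rigid local system on $\A^1/k$ with $G_{geom}\cong\alt(5)$ exists if and only if $p=5$. It has rank $3$, and is unique up to an affine change of $t$.
\item[(3)] Let $f$ as in {\rm(1)} be defined over a finite field $k_0$, with leading coefficient $\alpha$. Put $\delta=-1$ for even $n$, and $\delta=(-1)^{(n-1)/2}\alpha f'$ for odd $n$. Then $V_f$ has $G_{arith}=\alt(n)$ if $\delta$ is a square in $k_0$, and $G_{arith}=\sym(n)$ otherwise.
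\end{itemize}
\end{thm}

For odd $p$, the polynomials $x^{2p^a}+x$ ($a\ge1$) and $x^{p^a}+x^{2p}-x$ ($a\ge2$) are admissible and not exceptional. So we obtain:

\begin{cor}
For $n\ge5$, the group $\alt(n)$ is the geometric monodromy group of a rigid local system on $\A^1/\overline\F_p$ if and only if $p$ is odd and either $n=2p^a$ with $a\ge1$, or $n=p^a$ with $a\ge2$, or $n=p=5$.
\end{cor}

\begin{rmk}
Let $k_1/k_0$ be finite, $\psi$ the composite of $\mathrm{Trace}_{k_1/\F_p}$ with a fixed nontrivial character of $\F_p$, $\chi_2$ the quadratic character of $k_1$, and $\mathfrak g$ their Gauss sum. The trace of $V_f$ at $t\in k_1$ is $(\#k_1)^{-1}\sum_{s\ne0}\sum_x\psi(sf(x)-st)$. Completing the square turns this into
$$\frac{\mathfrak g}{\#k_1}\sum_{s\in k_1,\ A^*(s)\ne0}\chi_2(A^*(s))\,\psi\Big(s(c-t)-\frac{B^*(s)^2}{4A^*(s)}\Big).$$
For $a\in k_0^\times$, take $f=x^{2q}+2\beta x$ with $\beta^q=a^{1-q}$, and put $s=-ax$. We get $\chi_2(-1)$ times the trace of the sheaf $\mathcal G$ of \cite{GKT} for the character $\psi(ax)$. By (3), $\mathcal G\cong V_f\otimes\mathrm{sgn}$. So \cite[Theorem 3.1]{GKT} is a special case of Theorem \ref{main}.
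\end{rmk}

\section{Exact determination of the groups of the candidates}

\begin{lem}\label{rational}
Let $f=A(x^2)+B(x)+c$ with $A,B$ additive, $A'=0$, $B'\ne0$, and $A=0$ if $p=2$. Every component of the curve $f(x)=f(y)$ is rational. If $\deg f\ge3$, then $G$ is doubly transitive if and only if $f$ is admissible, and in that case $V_f$ is rigid.
\end{lem}

\begin{proof}
If $A=0$, then $f$ is Galois and the components are lines. Otherwise $(u,v)=(x-y,x^2-y^2)$ identifies the part $x\ne y$ of the curve with the dense open set $u\ne0$ of the smooth group
$$H:=\{A(v)+B(u)=0\}\subset\G_a^2 .$$
The components of $H$ are affine lines. Moreover $H$ is disconnected if and only if $A(v)+B(u)$ factors through an \'etale isogeny $z\mapsto(z^p-z)/s$ of $\G_a$, that is, $A^*(s)=B^*(s)=0$ for some $s\neq0$. Now apply \eqref{crit}.
\end{proof}

\begin{thm}\label{group}
Let $f$ be admissible of degree $n$. Then $G=\alt(n)$ if $f$ is not exceptional, and $G=\Ree$ if it is.
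\end{thm}

\begin{proof}
Both $G$ and its point stabilizer $G_x\ne1$ are quotients of $\pi_1(\A^1/k)$, so are generated by $p$-elements. Hence $G\le\alt(n)$, and $p$ divides $|G_x|$.

(i) Suppose $G$ is of affine type. Then $n$ is a power of $p$, so $\deg B\ge p\deg A$. The permutation $-1$ centralizes $G_x$, and so gives an involution $\tau$ of $X_2$ which fixes the function $x$. Identify $H$ with $\G_a$, with coordinate $z$. Then $u$ is an additive polynomial in $z$ with the same degree, and the same inseparable degree $Q\ge p$, as $A$. Likewise $v$ is separable of degree $\deg B$, and it has no nonzero root in common with $u$. So $2x=u+v/u$ has a pole of order $Q-1$ at $0$, a pole of order $\deg B-\deg A>Q$ at $\infty$, and all its other poles have order $Q$. Thus $\tau$ fixes $0$ and $\infty$, and is $z\mapsto-z$. But this map interchanges $x$ and $y$, a contradiction.

(ii) We now use the list of almost simple doubly transitive groups \cite[\S7.7]{DM}. As $n$ is not a prime, not $15$, and not divisible by $4$, the socle of $G$ is $\alt(n)$, $M_{22}$, $\mathrm{PSU}_3(s)$, $\mathrm{Sz}(s)$ or $\mathrm{PSL}_d(s)$, in its natural action. For $M_{22}$, the prime $p=11$ does not divide $|G_x|$. For $\mathrm{PSU}_3(s)$, $s\geq 3$, both $s+1$ and $s^2-s+1$ would be divisible by $p$. Then $s^2-s+1>3$ would be a power of $3$, whereas it is never divisible by $9$. For $\mathrm{Sz}(s)$, the degree is the product of the coprime odd numbers $s\pm\sqrt{2s}+1>1$.

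Consider $\mathrm{PSL}_d(s)$, where $s=s_0^e$ with $s_0$ prime. Since $n$ is not a power of $2$, Zsigmondy's theorem gives a prime modulo which $s_0$ has order $de$, unless $s^d=64$. Such a prime is odd and divides $n$, so equals $p$; but it does not divide $|G_x|$. So $s^d=64$, which forces $n=9$ and $G=\Ree$.

(iii) Let $n=9$. Affine changes of $x$ and $t$ bring $f$ to the form $x^9+x^6+cx$, and $f$ is exceptional exactly when $c=1$. Let $E=K(\xi)$ with $(\xi^3-\xi)^2=t$, and put $\eta=\xi^2-1$, so that $t=\eta^3+\eta^2$. Put $\theta=(c/\eta)^{1/2}$, $x=\theta z$, $h=\eta/\theta^3$ and $a=x^3-\eta=\theta^3(z^3-h)$. The equation $f(x)=t$ becomes
$$z^3-z-h=(a^2+a^3)/(\eta\theta^3).$$
At a root of $z^3-z=h$, the right side has absolute value $|\xi|^{-5/3}<1$, so Hensel's lemma applies. Up to negative powers of $\xi$, we have $h=h_0(\xi):=c^{-3/2}(\xi^5-\xi^3)$. So the splitting field of $f-t$ over $K$ is $E(z_0,z_1,z_2)$, where $z_j^3-z_j=h_0(\xi+j)$ for $j\in\F_3$. The nine roots fall into three blocks, indexed by $j$. The first difference of $h_0$ has degree $4$, and
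$$\sum_jh_0(\xi+j)=c^{-3/2}(\xi-\xi^3)$$
is Artin--Schreier trivial exactly when $c=1$. So for $c\ne1$ the inertia group has order $162$. As $81\nmid|\Ree|$, we get $G=\alt(9)$.

For $c=1$ we may take $z_0+z_1+z_2=-\xi$. The inertia group then consists of the $54$ maps $\xi\mapsto\pm\xi+b$, $z_j\mapsto\pm z_{\pm(j+b)}+b_j$ with $\sum b_j=-b$. The conductors over $E$ are $4$ and $5$, so $I^u$ has image of order $27,9,3$ for $u$ in $(0,\frac12]$, $(\frac12,1]$, $(1,\frac76]$ respectively. Starting from the smallest of these groups, the successive new elements are as follows.
$$\begin{array}{l|c|c|c|cc}
\text{cycle type}&3^3&3^21^3&9&2^41&6\,2\,1\\ \hline
\text{number}&2&6&18&9&18\\
\text{trace on }\Lambda^4V_f&-2&4&1&6&0
\end{array}$$
The groups of order $3,9,27,54$ therefore fix subspaces of dimension $22,10,4,3$ in the $70$-dimensional space $\Lambda^4V_f$. Hence
$$\eps(\Lambda^4V_f)=\tfrac{66}2+\tfrac{60}2+\tfrac{48}6-70-3=-2 .$$
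By \eqref{EP}, $G$ fixes a nonzero vector. The group $\alt(9)$ does not, so $G=\Ree$.
\end{proof}

This proves one direction of Theorem \ref{main}(1). It also gives (3), because $(f-t)/\alpha$ has discriminant $(-1)^{n(n-1)/2}(f'/\alpha)^n$, which is $\delta$ times a square.

\section{Basic facts about representations with one slope}

For a representation $W$ of $I$ of dimension $N$ with all slopes $\lambda$, put
$$\df(W):=\lambda N^2-\Sw(\End W).$$
The following estimate is in the spirit of the conductor formula of \cite{BHK}.

\begin{lem}\label{slope}
Let $\lambda=a/b>0$ be in lowest terms.
\begin{itemize}
\item[(1)] Each nontrivial character of $I^\lambda/I^{\lambda+}$ has exactly $b/b_p$ conjugates under $I$.
\item[(2)] Suppose $W$ has finite image, and each of these characters has multiplicity at most $\gamma b_p$ in $W$. Then $\df(W)\le\gamma\lambda N$ and $\dim\End_I(W)\le\gamma N/b$.
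\end{itemize}
\end{lem}

\begin{proof}
(1) Pass to a finite quotient $\Gamma$ of $I$, with tame quotient of order $m$, and write $\Gamma^\lambda=\Gamma_i$. By \cite[IV.2]{Se}, $\Gamma$ acts on $\Gamma_j/\Gamma_{j+1}\subset k$, for $j\geq 1$, through the $j$th power of a character of order $m$. So the nontrivial orbits have length $m/\gcd(m,j)$, and $m$ divides $j(|\Gamma_j|-|\Gamma_{j+1}|)$. Hence $\lambda|\Gamma|=|\Gamma_1|+\dots+|\Gamma_i|\equiv i|\Gamma_i|\pmod m$, which gives $b/b_p=m/\gcd(m,i)$.

(2) We first show that $\df(W)\le ac^2$ for any $W$ of slope $\lambda$ and dimension $cb$. If $p\nmid b$, then (1) gives $\dim\End_{I^\lambda}(W)\le bc^2$. The rest of $\End W$ has slope $\lambda$, and the bound follows.

If $p\mid b$, realize $W$ as the local monodromy at $0$ of a lisse sheaf $\mathcal W$ on $\G_m$ which is tame at $\infty$, see \cite{Ka-LG}. Extend it by zero, and put $S=\lambda N$. By \cite[2.3, 2.4]{La}, $FT_\psi\mathcal W$ is lisse of rank $N+S$ on $\G_m$, is tame at $0$, and has a stalk of dimension $S$ there. Its monodromy $\widehat W$ at $\infty$ has all slopes $a/(a+b)$. Its dual on $\G_m$ is $FT_{\overline\psi}\mathcal W^\vee$. Taking Euler characteristics in the Plancherel formula \cite[1.2.2]{La}, we find
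$$S^2-\Sw(\End\widehat W)=-\Sw(\End W).$$
This says $\df(\widehat W)=\df(W)$. Since $\dim\widehat W=c(a+b)$ and $p\nmid a+b$, the first case applies.

Now write $W=\bigoplus W_o$ according to the $I$-orbits $o$ of characters of $I^\lambda$. Swan conductors are integers, so every constituent of $W$ has dimension divisible by $b$. By (1), $\dim W_o=c_ob$ with $c_o\le\gamma$. Hence $\df(W)=\sum\df(W_o)\le a\sum c_o^2$ and $\dim\End_I(W)\le\sum c_o^2$. Finally $\sum c_o^2\le\gamma N/b$.
\end{proof}

\section{Basic facts about inertia when $dt$ has a double pole}\label{local}

In this section $L/K$ is separable of degree $n$, with $\ord_L(dt)=-2$. We put
$$U=U_L,\qquad T=\eps(U\otimes U),\qquad m=n/n_p .$$
We can write $L=k((1/x))$ with $t-x$ a $p$th power, and we fix any such $x$. Let $f_0\in k[x]$ be the polynomial part of $t$. Extend the degree in $x$ to an algebraic closure of $L$. Let $\Omega$ be the set of the $n$ conjugates $y$ of $x$ over $K$, and put $i(y)=1-\deg(x-y)\in[0,\infty]$. The Herbrand function of $L/K$ is
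$$\varphi(v)=\frac1n\sum_{y\in\Omega}\min(i(y),v).$$
The $I^{\varphi(v)}$-orbit of $x$ is $\{y:i(y)\ge v\}$, and $I^{\varphi(v)}\cap I_L=I_L^v$; see \cite[Appendice]{De}.

Let $i_1<\dots<i_d$ be the finite values of $i(y)$, and put $\lambda_l=\varphi(i_l)$. Let $a_l$ be the number of orbits of $I^{\lambda_l+}$ on $\Omega$, with $a_0=1$. The permutation representation on these orbits is $U_l=U_{L_l}$, for a subfield $L_l\subset L$. Then $U_l=U_{l-1}\oplus V_l$, where $V_l$ has slope $\lambda_l$ and dimension $N_l=a_l-a_{l-1}$. The ratio $q_l=a_l/a_{l-1}$ is a power of $p$, except that $\lambda_1=0$ and $q_1=m$ when $m>1$. Put
$$r_l=\sum_{j\le l}N_j(1-\lambda_j)=-\eps(U_l)-2,\qquad R_l=|r_l-r_{l-1}|,\qquad R=\max_l r_l .$$
The integers $r_l$ rise from $r_0=0$ to $R$ while $\lambda_l<1$, and fall to $r_d=0$ while $\lambda_l>1$. We have $r_l<a_l$, and $p\nmid r_l+1$ by \eqref{exact}. Since $\varphi$ has slope $1/a_l$ just after $i_l$, induction gives $r_l+1=i_l+a_l(1-\lambda_l)$. Consequently
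\begin{equation}\label{levels}
\varphi(R+1)=1,\qquad \sum_{i(y)\le i_l}(1-i(y))=\frac{nr_l}{a_l}.
\end{equation}

\begin{lem}\label{exponents}
The prime to $p$ part of every positive exponent in $f_0$ is at most $R+1$. If $R\le1$, then $f_0$ has the form in Lemma \ref{rational}, and its local extension at $\infty$ is isomorphic to $L/K$.
\end{lem}

\begin{proof}
Expand $t(x+u)-t(x)=\sum_{j\ge1}t^{[j]}u^j$ by Hasse derivatives. Here $t^{[1]}=1$, and the zeros with $\deg u<1$ are the $y-x$ with $i(y)>0$. Also $\sum_{y\ne x}i(y)=n-1$ by \eqref{levels}. So the Newton polygon gives
$$\max_j\big(\deg t^{[j]}+j(1-v)\big)=n(1-\varphi(v))\qquad(v>0).$$
At $v=R+1$ we find $\deg t^{[j]}\le jR$. If $x^{cp^b}$ occurs in $t$ and $p\nmid c$, then $x^{(c-1)p^b}$ occurs in $t^{[p^b]}$. Hence $c\le R+1$.

Suppose $R\le1$. The form of $f_0$ follows, and $R=0$ if $p=2$. We have $\deg(t-f_0)\le-2$, $\deg f_0^{[j]}\le jR$, and $f_0^{[j]}=0$ for $1<j<p$. Therefore $u\mapsto t-f_0-\sum_{j\ge p}f_0^{[j]}u^j$ is a contraction of $\{u\in L:\deg u\le-2\}$. Its fixed point satisfies $f_0(x+u)=t$.
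\end{proof}

\begin{lem}\label{descent}
We have $T\ge0$ in each of the following cases.
\begin{itemize}
\item[(1)] $m\ge3$.
\item[(2)] $p=2$ and $R>0$.
\item[(3)] $p$ is odd, $m=1$, and $r_1=R>1$ is a power of $p$.
\end{itemize}
\end{lem}

\begin{proof}
For $y\in\Omega$, put $F=K(x,y)$, $e=[F:L]$ and $w(y)=\ord_F(dt)/e$. Then $w(y)\ge-2$, and $T=\sum_yw(y)$ by \eqref{tensor}. For a polynomial $\Phi$, put $\Delta\Phi=\Phi(x)-\Phi(y)$. Since $dx=dy=dt$, the derivative of $\Delta\Phi$ with respect to $t$ is $\Delta\Phi'$. Hence
\begin{equation}\label{deriv}
\deg\Delta\Phi'\le\deg\Delta\Phi+w(y)+1/e .
\end{equation}
Note also that $\deg\Delta f_0<0$. So the minimal polynomials chosen below exist.

(1) Each $m$th root of unity $\zeta$ is the residue of $y/x$ for $n/m$ values of $y$. Let $\zeta\ne1$. Put $\theta=0$ if $\zeta=-1$, and $\theta=1$ otherwise. We claim that $w(y)\ge\theta$.

If not, then $w(y)+1/e\le\theta$. Choose a nonconstant $\Phi$ of least degree with $\deg\Delta\Phi<1$, and write $\Phi=\sum_{j<p}x^j\Phi_j^p$. Suppose some $\Phi_j$ is nonconstant, and take $j$ largest. The $j$th derivative of $\Phi$ is $j!\,\Phi_j^p$ plus a polynomial of degree less than $p$. So \eqref{deriv} gives $p\deg\Delta\Phi_j<p$, against minimality. Hence $s:=\deg\Phi<p$. From $\deg\Delta\Phi<1$ we get $\zeta^s=1$, so $s\ge2+\theta$ and $\zeta^{s-1}\neq1$. Then $\deg\Delta\Phi'=s-1\ge1+\theta$, contradicting \eqref{deriv}.

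At least two of the $\zeta$ differ from $\pm1$. So $T\ge2n/m-2n/m=0$.

(2) Suppose $\theta:=1-i(y)>0$. We claim that $w(y)\ge\theta$. If not, then $w(y)+1/e\le\theta$, because $e\theta\in\Z$. Choose a nonconstant $\Phi=\Phi_0^2+x\Phi_1^2$ of least degree with $\deg\Delta\Phi<\theta$. By \eqref{deriv}, $\deg\Delta\Phi_1<\theta$, so $\Phi_1$ is constant. Then $2\deg\Delta\Phi_0\le\theta$, so $\Phi_0$ is constant. Now $\deg\Delta\Phi=\theta$, a contradiction.

Since $R>0$, we have $i_1=\lambda_1<1$. Take $l$ largest with $i_l<1$. By \eqref{levels}, $T\ge(r_l-2)n/a_l$, and $r_l$ is positive and even.

(3) Let $i(y)=i_1$. By \eqref{levels}, $\theta:=\deg(x-y)=R/(q_1-1)$. Consider the nonconstant polynomials $\Phi$ with $\deg\Delta\Phi\le\theta/p$ whose positive exponents all have prime to $p$ part at most $R+1$. By Lemma \ref{exponents}, $f_0$ is one of them. Choose one of least degree. If $\Phi=cx+\Phi_0^p$, then $\deg\Delta\Phi_0\le\theta/p$, so $\Phi_0$ is constant and $\deg\Delta\Phi=\theta$, which is false. Thus $1\le\deg\Phi'\le R<q_1$.

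Expand $\Delta\Phi'$ in powers of $y-x$, with coefficients in $k[x]$. The nonzero terms have degrees which are distinct modulo $\Z$, so $\deg\Delta\Phi'\ge\theta$. By \eqref{deriv},
$$\ord_F(dt)+1\ge e\theta(1-1/p).$$
In particular $F/L$ is wildly ramified, so $p^2$ divides the integer $e\theta$. By \eqref{exact} the inequality is strict, so $w(y)\ge\theta(1-1/p)$. Now \eqref{levels} gives $T\ge(R(1-1/p)-2)n/q_1\ge0$.
\end{proof}

\begin{thm}\label{localthm}
If $R\ge2$, then $T>-2$.
\end{thm}

\begin{proof}
By Lemma \ref{descent} we may assume that $p$ is odd and $m\le2$. Put
$$E_l=\eps(U_l\otimes U_l)+2+2a_lr_l .$$
Then $E_0=0$, and $E_1=0$ if $m=2$. We must show that $E_d=T+2$ is positive.

(i) We first estimate the increments. Let $\lambda_l>0$. Expanding the square of $U_{l-1}\oplus V_l$ gives
$$E_l-E_{l-1}=N_l(r_l+r_{l-1})-\df(V_l)-\dim\End_I(V_l).$$
The group $I^{\lambda_l}$ acts on $I/I_{L_l}$ through an abelian group with $a_{l-1}$ orbits. So each of its characters has multiplicity at most $a_{l-1}$ in $V_l$. Suppose $\lambda_l\ne1$, and put $s_l=\gcd(N_l,R_l)$. The denominator of $\lambda_l$ is $N_l/s_l$, and $(N_l)_p=a_{l-1}/m$. Using also Lemma \ref{slope}(1), we see that Lemma \ref{slope}(2) applies with
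$$\gamma_l=\min\big(s_l,\ m(s_l)_p\big)\le R_l .$$
It gives
\begin{align}
E_l-E_{l-1}&\ge N_l(r_l+r_{l-1}-\gamma_l)\ge2N_lr_{l-1}&&(\lambda_l<1),\label{low}\\
E_l-E_{l-1}&\ge N_l(r_l+r_{l-1}-\gamma_l)-2\gamma_lR_l\ge2N_lr_l-2R_l^2&&(\lambda_l>1).\label{high}
\end{align}

Suppose $\lambda_l=1$. By Lemma \ref{slope}(1), $U_l$ is a sum of $q_l$ representations $W_\chi$ of $I$, on which $I^1$ acts by distinct characters $\chi$. Each is induced from a character of $I_{L_{l-1}}$. For $\chi\ne\chi'$ we have $\eps(W_\chi^\vee\otimes W_{\chi'})=0$. By Mackey's formula and the formula for the conductor of an induced character, $\eps(\End W_\chi)\ge\eps(\End U_{l-1})$. Hence $E_l-2\ge q_l(E_{l-1}-2)$.

From now on, $l$ is the last index with $\lambda_l<1$, so $r_l=R$ and $E_l\ge0$. Let $l'\in\{l,l+1\}$ be the last index with $\lambda_{l'}\le1$, and put $q^*=a_{l'}/a_l$. Then
\begin{equation}\label{mid}
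E_{l'}\ge2+q^*(E_l-2)\ge2-2q^*,\qquad N_j\ge(p-1)q^*(R+1)\quad(j>l').
\end{equation}

(ii) Suppose at least two slopes exceed $1$. For $j>l'$ the $R_j=N_j(\lambda_j-1)$ increase and have sum $R$, and $r_{d-1}=R_d$. By \eqref{high} and \eqref{mid},
$$E_d\ge2-2q^*+2R_d(N_{d-1}-R)>0 .$$
So we may assume $l'=d-1$ and $R_d=R$. Write $N=N_d$ and $Q=q_d$, and let $c$ be the prime to $p$ part of $R$.

(iii) Suppose $c>m$. Then $(p-1)(c-m)\ge2m$, since $c=3$ forces $p\ge5$. As $\gamma_d\le mR/c$, we get from \eqref{high} and \eqref{mid}
$$E_d-E_{d-1}\ge(R/c)\big(N(c-m)-2mR\big)\ge2q^* ,$$
and so $E_d>0$.

(iv) Suppose $c<m$. Then $m=2$, and $R\ge3$ is a power of $p$. By Lemma \ref{slope}(1), the characters of $I^{\lambda_d}$ on $V_d$ fall into orbits of length $2(Q-1)$. Only $Q-1$ nontrivial characters are trivial on the subgroup $I_L^{i_d}$, which has index $Q$. So the Artin conductor of $U|I_L$ is at least $(i_d+1)N/2$. Here $N=n(Q-1)/Q$, and $i_d=1+RQ/(Q-1)$ by \eqref{levels}. By \eqref{tensor},
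$$T\ge-2n+n(R+2-2/Q)/2>0 .$$

(v) There remains the case $c=m$. Now $a_l>R$ implies $a_l\ge pR$, so $\lambda_l>0$ and $N_l\ge(p-1)R$. If $l=1$, then $m=1$ and Lemma \ref{descent}(3) applies. So let $l\ge2$, and put $r=r_{l-1}>0$. The $p$-part of $R_l=R-r$ divides $R$, because $c<p$. Hence it divides $r$.

If $\gamma_l\le r$, then \eqref{low} gives $E_l\ge E_{l-1}+N_lR\ge2R^2$.

If $\gamma_l>r$, then $m=2$, $r=(R_l)_p$, $\gamma_l\le2r$, and $s_l$ is odd and not a power of $p$. So $q_l-1$ has an odd prime factor, whence $q_l\ge7$. Also $r<R_l$, whence $r\le R/(2p)$. Now \eqref{low} gives
$$E_l\ge N_l(R-r)\ge\tfrac67(p-\tfrac12)R^2>2R^2 .$$
In both cases, \eqref{high} and \eqref{mid} give $E_d\ge E_l-2R^2\ge0$.

(vi) Suppose finally that $E_d=0$ in (v). Then $N_l=2R$, $E_{l-1}=0$, $q^*=1$ and $\dim\End_I(V_d)=R^2$. The first three conditions force $p=q_l=3$, $l=2$, $a_1=R$ and $d=3$. If $m=2$, then $R=2$, contrary to $p\nmid R+1$. So $m=1$, and $R$ is a power of $3$.

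Now $\dim V_3=3R(Q-1)$, and $\lambda_3$ has denominator $3(Q-1)$. So the fourth condition gives $V_3\cong W^{\oplus R}$, with $W$ irreducible of dimension $3(Q-1)$. Let $\chi$ be a character of $I^{\lambda_3}$ on $W$. Its eigenspace $W_\chi$ is a $P$-module of dimension $3$. It is irreducible, because by Hasse--Arf the slope of a character of $P$ has denominator prime to $p$.

The $\chi$-eigenspace $W_\chi^{\oplus R}$ of $V_3$ is induced from a character of $P_2=P\cap I_{L_2}$, which has index $3R$ in $P$. By Frobenius reciprocity, $R=3$ and $P_2$ acts on $W_\chi$ by scalars. The subgroup of $P$ acting by scalars has index at least $9$, so it equals $P_2$. Thus $P_2$ is normal, and $P$ acts on $U_2$ through the abelian group $P/P_2$. But $\lambda_2=1-R_2/6$ with $R_2\in\{1,2\}$, which contradicts Hasse--Arf.
\end{proof}

\section{Identifying the cover}

\begin{thm}\label{cover}
Let $f:X\to\PP^1$ be a cover of degree $n\ge3$, \'etale over $\A^1$, with doubly transitive monodromy group $G$. Suppose that $g_2=0$, or that $g_2\le1$ and $G$ is not solvable. Then $f$ is an admissible polynomial in a suitable coordinate on $X$. In particular $p$ is odd and $g_2=0$.
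\end{thm}

\begin{proof}
Finite groups of automorphisms of curves of genus one are solvable. So if $g_2=1$, the Galois closure $\widetilde X$ is ramified over $X_2$. If also $g_1=1$, then $X_2\to X$ is unramified, and so is its Galois closure $\widetilde X\to X$, a contradiction. Thus $g_1=0$, and
$$T:=\eps(U\otimes U)=2g_2-4\le-2 .$$

As a representation of $I$, $U$ is the sum of the $U_L$, where $L$ runs over the completions at the poles of $f$. Write $U=U^+\oplus U^-$, of dimensions $n^+$ and $n^-$, where $U^+$ collects the $L$ in which $dt$ has a pole. Put $Z=\eps(U^-)\ge0$, so that $\eps(U^+)=-Z-2$. By \eqref{tensor},
\begin{gather*}
T^+:=\eps(U^+\otimes U^+)\ge-n^+(Z+2),\\
\eps(U^-\otimes U^+)=n^+Z+D,\qquad\eps(U^-\otimes U^-)=n^-Z+D',
\end{gather*}
where $D$ and $D'$ are sums of different exponents. Adding up,
$$0>T\ge nZ-2n^++2D .$$
So $Z\le1$. As $dt$ has no simple pole, it has exactly one pole, with completion $L^+$ say.

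If $Z=1$, then $n^-+2D<n^+$. Take $L$ occurring in $U^-$. It has smaller degree than $L^+$, so each factor $F$ of $L\otimes_KL^+$ has $[F:L]\ge2$. Then $D\ge\sum_F([F:L]-1)\ge n^+/2$, a contradiction.

So $Z=0$ and $T=T^++2D+D'$. Section \ref{local} applies to $L^+$, and $T^+\le-2$, so $R\le1$ by Theorem \ref{localthm}. If $n^-=0$, then $f$ is a polynomial, and we can scale $x$ so that $f'=1$. By Lemmas \ref{exponents} and \ref{rational}, $f$ is admissible.

Suppose $n^->0$. By Lemma \ref{exponents}, $U^+$ is the restriction to $I$ of the local system $f_{0*}\Ql$ on $\A^1$. This does not contain the irreducible $V_f$, which has rank $n-1\ge n^+$. By \eqref{EP},
$$T^++D=\eps(U\otimes U^+)\ge-2 .$$
It follows that $D=D'=0$ and $T=T^+=-2$, so $g_2=1$. By Lemma \ref{rational}, $T^+$ is $-2$ times the number of components of $f_0(x)=f_0(y)$. Hence $n^+=1$. Since $D'=0$, the inertia group acts freely on the other $n-1$ points. So $\widetilde X\to X_2$ is unramified, a contradiction.
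\end{proof}

\section{Identifying the representation}

In this section $W$ is a rigid local system with $G\cong\alt(n)$, $n\ge5$. Every constituent of $\End W$ has $h^1=0$. Let $f$ be the associated cover of degree $n$, and put $\kappa_i=2g_i-2$. By Theorem \ref{cover}, either $\kappa_2\ge2$ or $f$ is admissible.

We now write $I$, $P$, $I^u$ for the images of these groups in $G$. For $1\ne\sigma\in I$, put
$$\mu(\sigma)=\frac1{|I|}+\mu'(\sigma),\qquad\mu'(\sigma)=\int_{\{u>0\,:\,\sigma\in I^u\}}\frac{du}{|I^u|}.$$
Then $\eps$ extends linearly to class functions $\phi$ on $G$, by
\begin{equation}\label{mass}
\eps(\phi)=\sum_\sigma\mu(\sigma)\big(\phi(1)-\phi(\sigma)\big)-2\phi(1).
\end{equation}
Let $c_i$ be the number of $i$-cycles of $\sigma$, and put $j=c_1$, $y=2c_2$, $z=5c_5$. Applying \eqref{EP} and \eqref{mass} to the actions on points, on unordered pairs, and on ordered pairs and triples, we get
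\begin{equation}\label{sums}
\begin{gathered}
\sum\mu\,(n-j)=2n+\kappa_1,\qquad\sum\mu\,y\le\kappa_2+4,\\
D:=\sum\mu\,j(j-1)(n-j)=\kappa_3-(n-2)\kappa_2 .
\end{gathered}
\end{equation}

\begin{lem}\label{triples}
If $f$ is admissible, then $D\ge(p-1)(n-1)+2$. In particular $\kappa_3>0$.
\end{lem}

\begin{proof}
We have $\Sw(U)=n-1$ and $\eps(U\otimes U)=-4$. By the proof of Lemma \ref{rational}, $X_2$ has at least two points at infinity, so $\dim(U\otimes U)^I\ge3$. Therefore
$$\sum\mu'\,j(n-j)=\Sw(U\otimes U)-n\Sw(U)\ge n-1 .$$
On $P$ the number $j$ is divisible by $p$, and $\mu>\mu'$. So $D>(p-1)(n-1)$. Both sides are even.
\end{proof}

\begin{thm}\label{rep}
If $n\ge6$, then $W$ is the deleted permutation module for an action of $G$ on $n$ points.
\end{thm}

\begin{proof}
Write $[\alpha]$ for the character of $\sym(n)$ labeled by the partition $\alpha$, and let $W$ lie under $[\alpha]$. We must exclude every $\alpha$ other than $(n-1,1)$, $(3,3)$ and their conjugates. [For $n=6$, the partition $(3,3)$ belongs to the second action on six points.]

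Let $M_\nu$ be the multiplicity of $[\nu]$ in $[\alpha]^2$. If $\alpha$ is not self-conjugate, then $\End W$ is the restriction of $[\alpha]^2$. If it is, let $\sigma_\alpha$ have the diagonal hook lengths of $\alpha$ as its cycle lengths; these are distinct and odd. The two constituents $\chi^\pm$ of $[\alpha]|_G$ agree off the $\sym(n)$-class of $\sigma_\alpha$, and on that class $|\chi^+-\chi^-|^2$ is the order of the centralizer. Hence
\begin{equation}\label{split}
\langle\End W,[\nu]\rangle_G=\tfrac12\big(M_\nu+[\nu](\sigma_\alpha)\big).
\end{equation}
Each $[\nu]$ used below is irreducible on $G$, except for $[3,2,1]$, whose two halves are Galois conjugate and so have the same $h^1$. Thus $\langle\End W,[\nu]\rangle_G>0$ implies $h^1([\nu])=0$.

(i) Suppose $\alpha$ is not a rectangle. Let $e_i$ be the number of its hooks of length $i$, so $e_1\ge2$, and let $e'$ be the number of its hooks of shape $(2,1)$. By formulas of Saxl, Zisser and Vallejo, see \cite[\S4]{BB},
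\begin{gather*}
M_{(n-2,1,1)}=(e_1-1)^2,\qquad M_{(n-2,2)}=e_2+e_1(e_1-2),\\
M_{(n-3,2,1)}=2e_1(e_1-1)(e_1-3)+e_2(3e_1-4)+e_1+e' .
\end{gather*}
If $e_1\ge3$ or $e_2\ge2$, these are at least $1,2,2$. Otherwise $\alpha$ or its conjugate is $(a+1,a)$, which is not self-conjugate, and all three are $1$. In the self-conjugate case the three characters take the values $1-c_1\ge0$, $-c_1\ge-1$ and $c_1-c_3\ge-1$ at $\sigma_\alpha$. So in every case all three have $h^1=0$.

The first two vanishings give $g_2=2g_1$. From $3[n-3,2,1]=j(j-2)(j-4)-3c_3$ and \eqref{mass}, the third gives
$$0\ge\kappa_3-3\kappa_2+3\kappa_1 .$$
If $g_1\ge1$, the right side is at least $(n-5)\kappa_2>0$. If $g_1=0$, then $f$ is admissible and the right side is $\kappa_3>0$. Both are contradictions.

(ii) Suppose $\alpha$ is a rectangle and $n\le8$. Up to conjugation only $(4,4)$ is left. Its restriction is the unique irreducible character of degree $14$ of $\alt(8)\cong\mathrm{GL}_4(2)$, which comes from a doubly transitive action on $15$ points. No admissible polynomial has degree $15$, so this contradicts \eqref{crit} and Theorem \ref{cover}.

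(iii) Suppose $\alpha$ is a rectangle and $n\ge9$. Put $\nu=(n-5,3,1,1)$ and $\pi(j)=(j-3)(j-4)(j-7)$. The formula for character polynomials \cite{GG} gives
$$20[\nu]=j(j-1)\pi(j)-5(j-1)y(y-4)+4z .$$
If $\alpha$ is a square, then $[\nu](\sigma_\alpha)=1$, so \eqref{split} is positive. Otherwise $\alpha$ or its conjugate contains $(4,4)$, and $[4,4]^2$ contains $[3,3,1,1]$, see \cite[\S3]{BB}. Triples of partitions with positive Kronecker coefficient are closed under addition \cite[\S2.3]{BB}. So we may add columns to the rectangle, and after conjugating also rows, while lengthening the first row of $\nu$. Thus $M_\nu>0$. In either case $h^1([\nu])=0$, and \eqref{mass} gives
$$0=\pi(n)\kappa_2+\sum\mu\,\big(j(j-1)(\pi(n)-\pi(j))+5(j-1)y(y-4)-4z\big).$$

For $2\le j<n$ we have
$$\frac{\pi(n)-\pi(j)}{n-j}=(n-6)^2+1+(j-2)(n+j-12)\ge(n-6)^2+1 .$$
The term $5(j-1)y(y-4)$ can be negative in two ways. If $j\ge2$ and $y=2$, then $n-j\ge6$ because $\sigma$ is even, and the term is at least $-2j(j-1)(n-j)$. If $j=0$, then $y-4\le3(n-9)$, again because $\sigma$ is even, and the term is at least $-15(n-9)y$. With \eqref{sums} we obtain
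\begin{equation}\label{last}
0\ge\pi(n)\kappa_2+(n-5)(n-7)D-15(n-9)(\kappa_2+4)-4\sum\mu\,z ,
\end{equation}
where $\sum\mu\,z\le2n+\kappa_1$.

If $\kappa_2\ge2$, the right side is at least $\kappa_2\big(\pi(n)-45(n-9)-4(n+1)\big)$, which is positive for $n\ge9$. So $f$ is admissible, $\kappa_1=\kappa_2=-2$, and $D\ge2n$. The right side of \eqref{last} is then at least $4n^2-90n+446$. This is positive for $n\ge16$. In the remaining admissible degrees $9,10,14$ it equals $-40,-54,-30$. For $n=10,14$ we have $p\ge5$, so $D\ge4n-2$, and we gain at least $270$. For $n=9$ we saw that $|I|=162$, so $z$ vanishes on $I$, and we gain $64$. In every case \eqref{last} fails.
\end{proof}

Theorems \ref{rep}, \ref{cover} and \ref{group}, together with \eqref{crit}, complete the proof of Theorem \ref{main}(1).

\begin{proof}[Proof of Theorem \ref{main}(2)]
The irreducible representations of $\alt(5)$ of dimension $4$ and $5$ come from doubly transitive actions on $5$ and $6$ points. Theorems \ref{cover} and \ref{group} exclude them. So $W$ has rank $3$, and $\End W$ is the sum of the trivial representation, $W$, and the representation of dimension $5$. Let $\mu_i$ be the total mass of the elements of order $i$. Apply \eqref{mass} to the sum of $W$ and its Galois conjugate, and to the representation of dimension $5$. This gives
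$$8\mu_2+6\mu_3+5\mu_5=12,\qquad4\mu_2+6\mu_3+5\mu_5=10 .$$
So $\mu_2=1/2$ and $6\mu_3+5\mu_5=8$. The elements outside $P$ have total mass less than $1$, so $p\in\{3,5\}$. Then $I$ is dihedral of order $2p$. If $\lambda$ is its positive break, then $\mu_p=(1-1/p)(\lambda+1/2)$, which gives $2\lambda=3$ for both primes. But $2\lambda$ is the Swan conductor of an Artin--Schreier character over $K(\sqrt t)$, so it is prime to $p$. Hence $p=5$.

It follows that $W|I$ is the sum of the quadratic character and the representation induced from $\psi(at^{3/2}+bt^{1/2})$, for some $a\ne0$. An affine change of $t$ makes $a=1$ and $b=0$, and uniqueness follows from rigidity. For existence, the rigid local system of the sums $\sum_x\psi(x^3+tx)\chi_2(x)$ in characteristic $5$ has group $\mathrm{PSL}_2(5)\cong\alt(5)$, by \cite{Ka-RLSFM}.
\end{proof}

\end{document}
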